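\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\Lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Pic}{Pic}

\title[$R$-equivalence over Laurent fields]{An elementary proof of $R$-triviality for del Pezzo surfaces of degree $4$ over Laurent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Tian's theorem that a del Pezzo surface of degree $4$ over $k\Lau{t}$, with $k$ algebraically closed, has a single $R$-equivalence class. The proof consists of one substitution $u=t^mz^N$ and a dimension count. It works in every characteristic other than $2$, and for conic bundles with any number of degenerate fibers. We also derive Tian's companion result on cubic surfaces from the chord and tangent construction.
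\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over a field $K$. Following Manin \cite{Manin}, two points $x,y\in X(K)$ are called \emph{$R$-equivalent}, written $x\sim y$, if one can pass from $x$ to $y$ in finitely many steps, each going from $\varphi(0)$ to $\varphi(\infty)$ for some $K$-morphism $\varphi:\PP^1_K\to X$. We write $X(K)/R$ for the set of classes.

The purpose of this note is to prove the following theorem by elementary means. It is due to Tian \cite[Theorem 1.1]{Tian}, who also excludes characteristic $5$.

\begin{theorem}\label{thm:degree4}
Let $k$ be an algebraically closed field of characteristic different from $2$, and put $K=k\Lau{t}$. For every smooth del Pezzo surface $X$ of degree $4$ over $K$, the set $X(K)/R$ has exactly one element.
\end{theorem}

Tian shows, case by case, that $X$ becomes rational over a tower of quadratic extensions. He then descends the tower by Weil restriction, using a theorem of Koll\'ar on $R$-equivalence over large fields and the existence of points on geometrically rational surfaces over $C_1$ fields. Colliot-Th\'el\`ene \cite{CT} proved the statement over all infinite perfect $C_1$ fields of characteristic not $2$, from the description of the universal torsors by Salberger and Skorobogatov \cite{SalSk}. In characteristic $0$ it also follows from the rationality of these torsors, recently established by Tschinkel and Zhang \cite{TZ}.

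Our proof uses none of these results. We blow up a point to obtain a conic bundle over the $u$-line, and put the two given points over $u=0$ and $u=\infty$. After a suitable substitution $u=t^mz^N$ the bundle has a section, and this section joins the two fibers. The complete argument is in Sections \ref{sec:conic} and \ref{sec:degree4}.

Producing sections of conic bundles by a base change $\PP^1\to\PP^1$ is an old idea, used for instance by Yanchevski\u{\i} \cite{Yan} to prove unirationality. The closest earlier work is that of Boughattas \cite{Bou}. He uses base changes satisfying a parity condition above the non-split fibers to prove triviality of $R$-equivalence over quasi-finite fields, under restrictions on those fibers, for example that they all lie over rational points. What we add is Lemma \ref{lem:substitution}: over a Laurent field, one monomial deals with all the degenerate fibers at once, whatever their number and degrees.

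The second theorem of \cite{Tian} concerns cubic surfaces.

\begin{theorem}\label{thm:cubic}
Let $X$ be a smooth cubic surface over $K=\CC\Lau{t}$ whose limit in the GIT compactification is stable. In other words, over some finite extension of $K$ it has a cubic model whose central fiber has at worst ordinary double points. Then $X(K)/R$ has exactly one element.
\end{theorem}

We prove it in Section \ref{sec:cubic}, which is not needed for Theorem \ref{thm:degree4}. This proof is not shorter than Tian's and it retains his quadratic descent, which we reprove. However, it needs neither simultaneous resolution nor the existence and deformation of equivariant very free curves. It uses instead the group law on plane sections and its reduction, in the manner of Manin \cite{Manin} and Swinnerton-Dyer \cite{SD}.

\section{$R$-equivalence and conic bundles}\label{sec:conic}

Let $K=k\Lau{t}$ be as in Theorem \ref{thm:degree4}, and let $v$ be the valuation on an algebraic closure $\overline K$ with $v(t)=1$. We use two standard facts.
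\begin{itemize}
\item[(A)] Over $K$, any $r$ forms of degree $d$ in more than $rd$ variables have a common non-trivial zero (Lang \cite{Lang}).
\item[(B)] If $E/K$ is finite, then $a\in E^*$ is a square as soon as $v(a)\in 2v(E^*)$. This is Hensel's lemma, since $E$ is a complete discretely valued field with residue field $k$.
\end{itemize}

\begin{lem}\label{lem:substitution}
Let $\Sigma\subset\overline K^*$ be a finite set. There are an integer $m$ and a power $N\ge 2$ of $2$ with the following property. If $\theta\in\Sigma$ and $t^m\zeta^N=\theta$, then every element of $K(\theta)$ is a square in $K(\zeta)$.
\end{lem}

\begin{proof}
Write $v(K(\theta)^*)=\frac{1}{e_\theta}\ZZ$. Choose $m$ different from every $v(\theta)$, and then $N$ dividing none of the non-zero integers $e_\theta(v(\theta)-m)$. The class of
\[
v(\zeta)=\frac{v(\theta)-m}{N}
\]
modulo $v(K(\theta)^*)$ is non-zero and is killed by a power of $2$. So $v(K(\theta)^*)$ has even index in the cyclic group $v(K(\zeta)^*)$, and (B) applies.
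\end{proof}

The next lemma is Legendre's theorem for polynomials. We include the usual proof; compare van Hoeij and Cremona \cite{vHC}.

\begin{lem}\label{lem:Legendre}
Let $A_1,A_2,A_3\in K[z]$ be non-zero polynomials of even degree whose product $D$ is squarefree. Suppose that $Q=A_1\xi_1^2+A_2\xi_2^2+A_3\xi_3^2$ is a product of two linear forms modulo each irreducible factor of $D$. Then $Q$ has a non-trivial zero over $K(z)$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $Q\equiv\lambda\mu \pmod D$ for some linear forms $\lambda,\mu$ over $K[z]$. Put $\deg A_i=2d_i$ and $d=d_1+d_2+d_3$, so that $\deg D=2d$. The triples $\xi\in K[z]^3$ with $\deg\xi_i\le d-d_i$ form a $K$-vector space of dimension $2d+3$. Those with $\lambda(\xi)\equiv0\pmod D$ form a subspace $V$ of dimension at least $3$. For $\xi\in V$, the polynomial $Q(\xi)$ is divisible by $D$ and has degree at most $2d$. Thus $Q/D$ is a $K$-valued quadratic form on $V$, and it has a non-trivial zero by (A).
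\end{proof}

\begin{prop}\label{prop:conic}
Let $f:Y\to\PP^1_K$ be a projective morphism whose fibers are plane conics and whose generic fiber is smooth. Then any two points $x,y\in Y(K)$ are $R$-equivalent.
\end{prop}

\begin{proof}
A plane conic with a $K$-point is either $\PP^1_K$ or a cone with a $K$-rational vertex. Hence $K$-points in the same fiber are $R$-equivalent. So we may assume $f(x)\neq f(y)$, and choose the coordinate $u$ on $\PP^1$ so that $f(x)=0$ and $f(y)=\infty$.

Write the generic fiber as $\sum a_i(u)\xi_i^2=0$, with $a_i\in K[u]$ and $a_1a_2a_3$ squarefree. (Diagonalize, and remove square factors and common factors. If a prime divides exactly two coefficients, multiply the equation by it and absorb its square into two of the variables.) Write $a_i=u^{\epsilon_i}b_i$ with $b_i(0)\ne0$, and apply Lemma \ref{lem:substitution} to the set $\Sigma$ of roots of $b_1b_2b_3$. Substituting $u=t^mz^N$ and absorbing the squares $z^{N\epsilon_i}$ into the variables, we obtain the form
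\[
Q=\sum A_i\xi_i^2,\qquad A_i=t^{m\epsilon_i}\,b_i(t^mz^N).
\]
The $A_i$ have even degree. Their product is squarefree, because $z\mapsto t^mz^N$ is \'etale for $z\neq 0$. Let $\zeta$ be a root of one of them, say of $A_1$. Then $\theta=t^m\zeta^N$ lies in $\Sigma$. The element $-A_3(\zeta)/A_2(\zeta)$ lies in $K(\theta)$, so it is a square in $K(\zeta)$. Thus $Q$ factors modulo the minimal polynomial of $\zeta$.

By Lemma \ref{lem:Legendre}, $Q$ has a non-trivial zero over $K(z)$. Since $Y$ is projective, this zero defines a morphism $\varphi:\PP^1_K\to Y$ with $f(\varphi(z))=t^mz^N$. Therefore
\[
x\sim\varphi(0)\sim\varphi(\infty)\sim y.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:degree4}}\label{sec:degree4}

The surface $X$ is an intersection of two quadrics in $\PP^4$, so it has a $K$-point by (A). As $X$ is smooth and $K$ is complete, $X(K)$ is Zariski dense by the implicit function theorem. Let $Y$ be the blow-up of $X$ at a $K$-point outside the $16$ lines. Then $Y$ is a smooth cubic surface on which the exceptional curve is a $K$-line, and the planes through this line make $Y$ a conic bundle over $\PP^1_K$. By Proposition \ref{prop:conic}, all points of $Y(K)$ are $R$-equivalent. Since $Y(K)\to X(K)$ is surjective, the same holds for $X(K)$. \qed

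\section{Proof of Theorem \ref{thm:cubic}}\label{sec:cubic}

In this section $X$ is a smooth cubic surface over $K=\CC\Lau{t}$. It has a $K$-point by (A). If it contains a $K$-line, then $X(K)/R$ is a point by Proposition \ref{prop:conic}. Otherwise we have the following lemma. Parts (1) and (2) go back to Manin \cite[\S\S13--15]{Manin}, and part (3) is Tian's descent.

\begin{lem}\label{lem:chord}
Assume that $X$ contains no $K$-line.
\begin{enumerate}
\item There is a law $\circ$ on $X(K)/R$ such that $[x]\circ[y]=[z]$ whenever a $K$-line cuts out $x+y+z$. Every class $b=a\circ a$ satisfies $b\circ b=b$.
\item Let $C$ be a geometrically integral plane section of $X$, and give its smooth locus $C^{\mathrm{sm}}$ the group law with origin $x\in C^{\mathrm{sm}}(K)$. Then $6z\sim x$ on $X$ for all $z\in C^{\mathrm{sm}}(K)$.
\item If $X(K(\sqrt t))/R$ is a point, then so is $X(K)/R$.
\end{enumerate}
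\end{lem}

\begin{proof}
Let $L$ be $K\times K$ or $K(\sqrt t)$, and let $p\in X(L)$ have conjugate $p'$. Some $K$-line cuts out $p+p'+z$ with $z\in X(K)$. This line is unique unless $p=p'$, in which case it moves in a pencil and $z$ moves in the image of a morphism $\PP^1_K\to X$. So $[z]$ depends only on $p$. If $p$ moves in a rational curve with parameter $T$, we make the construction over $K(T)$ and specialize at $T=0,\infty$. The specialized lines do not lie in $X$, so the intersection cycles specialize as well. Hence $p\mapsto[z]$ induces a map $X(L)/R\to X(K)/R$.

(1) For $L=K\times K$ this map is the required law. Let $b=[x]\circ[x]$; we may assume $b\neq[x]$. Two distinct $K$-lines tangent to $X$ at $x$ then meet $X$ again at points $y_1,y_2\ne x$. The line $y_1y_2$ lies in the tangent plane at $x$ and misses $x$, so its third point $y_3$ also lies on a tangent line at $x$. All three $y_i$ have class $b$, so $b\circ b=b$.

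(2) Addition on $C^{\mathrm{sm}}(K)$ is defined by two chords. By (1) it is compatible with $R$-equivalence on $X$, so the classes are the cosets of a subgroup $\Gamma$. Let $c$ be the common sum of all collinear triples. The tangent at $z$ meets $C$ again at $c-2z$, so (1) gives $c-2(c-2z)\equiv c-2z$ modulo $\Gamma$. That is, $6z\equiv 2c$. Taking $z=0$ shows that $2c\in\Gamma$, whence $6z\in\Gamma$.

(3) It suffices to show that the above map is surjective for $L=K(\sqrt t)$. Given $x\in X(K)$, choose coordinates $(w:\xi_1:\xi_2:\xi_3)$ with $x=(1:0:0:0)$. Write the equation of $X$ as $w^2f_1(\xi)+wf_2(\xi)+f_3(\xi)=0$. By (A), the quartic equation in five variables
\[
f_2(\xi)^2-4f_1(\xi)f_3(\xi)=t\,(\eta_1^2-t\eta_2^2)^2
\]
has a non-trivial solution, and $\xi\neq0$ because $t$ is not a square. The line through $x$ and $(0:\xi)$ then cuts out $p+p'+x$ with $p\in X(L)$.
\end{proof}

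\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Choose a finite extension $K'=\CC\Lau{s}$ over which the stable model and the $27$ lines are defined. Its Galois group $G=\langle g\rangle$ is cyclic. The fixed field of the odd part of $G$ is reached from $K$ by quadratic extensions of Laurent fields. So by Proposition \ref{prop:conic} and Lemma \ref{lem:chord}(3), we may assume that $G$ has odd order.

\smallskip
\emph{Step 1: reduction to Picard number one.}
Let $H$ be the class of a plane section. If $\Pic(X_{K'})^G\ne\ZZ H$, then by Segre's criterion \cite[Chapter 2]{KSC} some Galois orbit of lines consists of pairwise disjoint lines. If the orbit is a single line, we are done. Otherwise, contracting it gives a del Pezzo surface of degree at least $5$ with a $K$-point, and such a surface is $K$-rational \cite[Theorem 29.4]{Manin}. We are done again, since $X(K)/R$ is a birational invariant of smooth projective varieties in characteristic $0$ \cite[Proposition 10]{CTS}.

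So assume $\Pic(X_{K'})^G=\ZZ H$. Then $g$ acts on the rank $6$ lattice $H^\perp$ without the eigenvalue $1$. The odd orders of elements of $W(E_6)$ are $1,3,5,9$, so the characteristic polynomial of $g$ is $(T^2+T+1)^3$ or $T^6+T^3+1$. Put $h=g$ in the first case and $h=g^3$ in the second. Then $1+h+h^2=0$ on $H^\perp$, and therefore
\begin{equation}\label{eq:triangle}
\ell+h\ell+h^2\ell\ \text{ is a plane section, for every line }\ell.
\end{equation}

\emph{Step 2: the central fiber is smooth.}
The stable model $\mcX$ is the closure of $X_{K'}$ in $\PP(\Lambda)$ for some $\CC[[s]]$-lattice $\Lambda\subset (K')^4$. Since $\mathrm{PGL}_4$ acts properly on the stable locus \cite[Corollary 2.5]{GIT}, the lattice is unique up to a scalar. So $g\Lambda=s^j\Lambda$, and $j=0$ because $g$ has finite order. Thus $G$ acts linearly on the central fiber $X_0\subset\PP^3_\CC$, and reduction modulo $s$, written $x\mapsto\bar x$, is equivariant.

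The scheme of lines of $\mcX$ is finite over $\CC[[s]]$ and is locally cut out by four equations in the Grassmannian, so it is flat. Every line of $X_0$ is therefore the reduction of a line, and \eqref{eq:triangle} holds on $X_0$.

Suppose that $X_0$ has a node $p$, and write its equation as $wf_2+f_3=0$ with $f_2$ non-degenerate. The lines through $p$ correspond to the points of the length $6$ scheme $f_2=f_3=0$. A point of multiplicity $j\geq 2$ gives a singularity of type $A_{j-1}$ on $X_0$ \cite[Lemma 2]{BW}, so all multiplicities are at most $2$. Hence at least three lines pass through $p$, and they are not coplanar because the conic $f_2=0$ is smooth.

If $hp=p$, then \eqref{eq:triangle} gives a plane section with a triple point at $p$, which is impossible as $f_2$ is irreducible. If $hp\ne p$, then $p,hp,h^2p$ are distinct nodes, since $h$ has odd order. They are not collinear, or else $X_0$ would be singular along their line. By \eqref{eq:triangle}, the plane they span contains every line through $p$, which is again a contradiction.

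So $X_0$ is smooth, and $\Pic(X_{K'})=\Pic(X_0)=H^2(X_0,\ZZ)$ as $G$-modules. The Lefschetz formula gives the Euler characteristic of the fixed locus of $\gamma\in G$:
\begin{equation}\label{eq:Lefschetz}
\chi(X_0^\gamma)=3+\operatorname{tr}(\gamma\,|\,H^\perp).
\end{equation}
In particular $\chi(X_0^h)=0$. Now $X_0^h$ is smooth and is a disjoint union of linear sections of $X_0$, so its components are points, lines or smooth plane cubics. It contains the reduction of $X(K)$, so it is not empty. Hence $X_0^h$ is a smooth plane cubic $E$.

\smallskip
\emph{Step 3: two points $x,y\in X(K)$ are $R$-equivalent if $\bar x=\bar y$, or if $h=g$.}
Let $M$ be a $K$-point or a $K$-line of $\PP^3$. Every $G$-invariant plane containing the reduction of $M$ lifts to a $K$-plane containing $M$. Indeed, by averaging, its equation lifts to a $G$-eigenvector among the linear forms on $\Lambda$ that vanish on $M$.

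We may assume $x\ne y$; take for $M$ the line $xy$. Since $G$ acts diagonalizably, the reduction of $M$ lies in at least two invariant planes. If $\bar x=\bar y$, choose one that is not tangent to $X_0$ at $\bar x$. The unique component of its section through $\bar x$ is $G$-invariant, so its class is a multiple of $H$, and the section is integral. If $\bar x\ne\bar y$ and $h=g$, choose the plane of $E$. In both cases we get a plane section $C$ of $X$ through $x$ and $y$ whose reduction $C_0$ is integral and smooth at $\bar x$ and $\bar y$.

The smooth locus of the closure of $C_{K'}$ in $\mcX$ is a commutative group scheme over $\CC[[s]]$ with origin $x$. There is a $G$-fixed point $\bar z\in C_0^{\mathrm{sm}}$ with $6\bar z=\bar y$: take $\bar x$ in the first case, and any solution on $E=X_0^G$ in the second. Multiplication by $6$ is \'etale, so $\bar z$ has a unique lift $z\in C^{\mathrm{sm}}(K')$ with $6z=y$. By uniqueness $z$ is a $K$-point, and Lemma \ref{lem:chord}(2) gives $y\sim x$.

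\smallskip
\emph{Step 4: the case $h=g^3$.}
By \eqref{eq:Lefschetz}, the subset $X_0^g$ of $E$ consists of three points. Suppose they are collinear. Then $g$ fixes their line pointwise, so this line is not in $X_0$. Rescale the matrix of $g$ to be the identity on the corresponding $2$-dimensional subspace; the equation of $X_0$ is then invariant. The two remaining vectors of an eigenbasis give points outside $X_0$, so their eigenvalues are cube roots of unity. Thus $h$ acts trivially, which is absurd.

The three fixed points therefore form a triangle. The third intersection of a side with $E$ is fixed by $g$, so each side is tangent to $E$ at one of its two vertices. As $E$ has only one tangent at each vertex, the map sending a point of $E$ to the third point on its tangent permutes the vertices cyclically.

Take $x_0\in X(K)$, and lift $E$ to a plane section $C$ of $X$ through $x_0$. Let $x_{i+1}\in C(K)$ be the third point on the tangent to $C$ at $x_i$. Then $[x_{i+1}]=[x_i]\circ[x_i]$, so $x_1\sim x_2\sim x_3$ by Lemma \ref{lem:chord}(1). These three points reduce to the three points of $X_0^g$. By Step 3, every point of $X(K)$ is $R$-equivalent to one of them.
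\end{proof}

\end{document}
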